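\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global-local mixing without regular variation\\ or Krickeberg mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coates and Melbourne proved global-local mixing for infinite measure systems that have power-law return time tails, are Krickeberg mixing, and satisfy a Jacobian condition. We obtain a necessary and sufficient condition for global-local mixing under strictly weaker hypotheses, which require neither regular variation nor Krickeberg mixing. We deduce that every conservative exact intermittent interval map with a single one-sided neutral fixed point is global-local mixing, whatever its local form at that point. For several neutral fixed points we give an explicit necessary and sufficient condition, and an example where it fails.
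\end{abstract}

\section{Introduction}

Let $f$ be a conservative, exact, measure-preserving transformation of an infinite $\sigma$-finite measure space $(X,\mu)$, with transfer operator $L$. Fix $Y\subset X$ with $\mu(Y)=1$ and let $\tau(x)=\min\{n\ge1:f^nx\in Y\}$. Put
\begin{gather*}
p_n=\mu(Y\cap\{\tau=n\}),\qquad q_n=\mu(Y\cap\{\tau>n\}),\qquad w_n=q_0+\dots+q_{n-1},\\
X_0=Y,\qquad X_i=\{\tau=i\}\setminus Y\quad(i\ge1),\qquad W_n=X_0\cup\dots\cup X_n,\\
H_j=L^j1_{Y\cap\{\tau>j\}},\qquad A_n=H_0+\dots+H_n .
\end{gather*}
Then $\mu(X_i)=q_i$ and $\mu(W_n)=w_{n+1}\sim w_n\to\infty$. A real function $g\in L^\infty$ is \emph{global with average $\bar g$} if $w_n^{-1}\int_{W_n}g\,d\mu\to\bar g$. We say that $g$ \emph{mixes to $\bar g$} if
\[
\int v\cdot g\circ f^n\,d\mu\to\bar g\int v\,d\mu\qquad\text{for all }v\in L^1(\mu).
\]
The map $f$ is \emph{global-local mixing} if every global observable mixes to its average. The notion is due to Lenci \cite{Lenci}, and this formulation is that of \cite[Definition 2.2]{CM}.

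\subsection{Previous results}

Bonanno, Giulietti and Lenci \cite{BGL} and Bonanno and Lenci \cite{BL} treated full-branch maps with one neutral fixed point under monotonicity conditions on the branches. Canestrari and Lenci \cite{CL} removed these conditions for the smaller class of uniformly global observables. The interval maps in \cite{BL,CL} obey a power law at the fixed point.

The strongest result we know is that of Coates and Melbourne \cite[Theorem 2.6]{CM}. By a \emph{cusp structure} we mean partitions $X_i=\bigcup_{\sigma=1}^dX_i^\sigma$ for $i\ge n_0\geq 1$ and $Y\cap\{\tau=k\}=\bigcup_{\sigma=1}^dY_k^\sigma$ for $k>n_0$, such that $f^jY^\sigma_{i+j}\subset X_i^\sigma$. Given a cusp structure on which these maps are piecewise bijective, they prove global-local mixing under three conditions.
\begin{itemize}
\item[(Y)] $\sum_{k\ge n}\mu(Y_k^\sigma)\sim\gamma_\sigma n^{-\alpha}$ for each $\sigma$, with $\gamma_\sigma>0$ and a common $\alpha\in(0,1]$.
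\item[(K)] (Krickeberg mixing.) $w_nL^n1_Y$ converges to a constant in $L^\infty(Y)$.
\item[(J)] There are constants $c_{j,i,\sigma}$ with $\sum_{\eps j<i<j/\eps}\sup_{X_i^\sigma}|H_j-c_{j,i,\sigma}|\to0$ as $j\to\infty$, for all $\sigma$ and all $\eps>0$.
\end{itemize}
In applications, (K) comes from the strong renewal theorems of \cite{MT,Gou}. These need regularly varying tails, and for $\alpha\le\frac12$ further local hypotheses (compare \cite{GL}).

\subsection{The abstract results}

Let $\Pi$ be conditional expectation with respect to the partition $\{X_i\}_{i\ge0}$, and for $h\ge1$ put
\[
\Delta(n,h)=\|L^{n+h}1_Y-L^n1_Y\|_1 .
\]
We replace (K) by the following two conditions.
\begin{itemize}
\item[(U)] For some $U(s)>0$, \ $U(s)^{-1}\sum_ns^nL^n1_Y\to1$ in $L^\infty(Y)$ as $s\uparrow1$.
\item[(S)] $\Delta(n,h)\to0$ as $h/n\to0$.
\end{itemize}
Every Darling--Kac set satisfies (U). We replace (Y) by either one of the following.
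\begin{itemize}
\item[(P)] $\limsup_n nq_n/w_n<1$.
\item[(M)] $p_n\sim\tilde p_n$ for some positive nonincreasing sequence $\tilde p_n$.
\end{itemize}
Note that $nq_n\le w_n$ always. Condition (P) holds, for example, if $q_n$ is comparable to a regularly varying sequence of index $-\alpha\in[-1,0)$. Condition (M) also allows slowly varying tails, and tails that oscillate between different exponents. Finally, we replace (J) by
\begin{itemize}
\item[(I)] $\|A_n-\Pi A_n\|_1=o(w_n)$.
\end{itemize}
One can read $A_n(x)$ as the probability that the past of $x$ visited $Y$ within the last $n$ steps. Condition (I) says that this depends, asymptotically, only on the time until the next visit.

\begin{main}\label{A}
Assume \textup{(U)} and \textup{(S)}.
\begin{itemize}
\item[(a)] A function $g\in L^\infty$ mixes to $\bar g$ if and only if $w_n^{-1}\int gA_n\,d\mu\to\bar g$.
\item[(b)] If \textup{(P)} or \textup{(M)} holds, then $f$ is global-local mixing if and only if \textup{(I)} holds.
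\item[(c)] If $w_n$ is slowly varying, then $f$ is global-local mixing.
\end{itemize}
\end{main}

Lemma \ref{compare} shows that (Y) and (K) imply (U), (S) and (P), and that (Y) and (J) imply (I). So Theorem \ref{A} contains the Coates--Melbourne theorem. By (c), their condition (J) is superfluous when $\alpha=1$.

Unlike (K), condition (S) needs no local regularity of the return time. Let $R_nv=L^n(1_{Y\cap\{\tau=n\}}v)$ and $R(z)=\sum_{n\ge1}z^nR_n$. Consider the standard spectral hypothesis of operator renewal theory.
\begin{itemize}
\item[(H)] There is a Banach space $(\cB,\|\cdot\|)$, continuously embedded in $L^\infty(Y)$ and containing the constants, on which: $\sum_{k>n}\|R_k\|\le Cq_n$ for $n\ge0$; the eigenvalue $1$ of $R(1)$ is isolated and algebraically simple; and $I-R(z)$ is invertible for $|z|\le1$, $z\ne1$.
\end{itemize}
This follows from hypotheses (H1) and (H2) of \cite{MT}. It therefore covers the systems with Gibbs--Markov or AFU first return maps treated in \cite[Section 11]{MT}.

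\begin{main}\label{B}
Assume \textup{(H)} and \textup{(P)}. Then \textup{(U)} holds, and $\Delta(n,h)\le C(h/n)^\gamma$ for some $\gamma>0$ and all $1\le h\le n$. Hence $f$ is global-local mixing if and only if \textup{(I)} holds.
\end{main}

In particular, under (H) the Coates--Melbourne theorem holds with (K) deleted, for every $\alpha\in(0,1]$. The next result shows that (P) is the optimal condition on the order of magnitude of the tails. Aperiodic renewal shifts, recalled in Section \ref{secC}, always satisfy (H) and (I).

\begin{main}\label{C}
Let $1=q^0_0\ge q^0_1\ge\cdots$ tend to zero, with $\sum q^0_n=\infty$. All aperiodic renewal shifts with $q_n\asymp q_n^0$ are global-local mixing if and only if $(q_n^0)$ satisfies \textup{(P)}.
\end{main}

For example, take $p_n$ proportional to $n^{-5/4}+n^{-1/2}1_{\{n\text{ is a power of }2\}}$. Then $q_n\sim cn^{-1/4}$, so this renewal shift is global-local mixing. Condition (K) fails, because $w_nL^n1_Y\ge w_np_n$ on $Y$ and $w_np_n$ is unbounded.

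\subsection{Interval maps}

Let $X$ be a bounded interval, partitioned mod $0$ into finitely or countably many open intervals $Z$. Let $f:X\to X$ be $C^2$ and strictly monotone on each $Z$. We call $f$ \emph{intermittent} if the following hold.
\begin{itemize}
\item[(i)] $M_0=\sup|f''|/(f')^2$ is finite, and there are only finitely many distinct images $fZ$.
\item[(ii)] There are distinct partition intervals $Z_1,\dots,Z_d$, $d\ge1$, with endpoints $\xi_1,\dots,\xi_d$, such that $f(x)\to\xi_\sigma$ and $f'(x)\to1$ as $x\to\xi_\sigma$ in $Z_\sigma$.
\item[(iii)] For each $\eps>0$, $\inf|f'|>1$ outside $\bigcup_\sigma\{x\in Z_\sigma:|x-\xi_\sigma|<\eps\}$.
\end{itemize}
This is Zweim\"uller's AFN class \cite{Z98,Z00}, without the requirement of convexity or concavity at the fixed points. Topologically mixing AFN maps are conservative and exact.

We call $I^\sigma=Z_\sigma\cap f^{-1}Z_\sigma$ a \emph{cusp}; a fixed point that is neutral on both sides gives two cusps. Take $Y=X\setminus\bigcup_\sigma I^\sigma$ and $X_i^\sigma=X_i\cap I^\sigma$, and put $r_i^\sigma=\mu(X_i^\sigma)/\mu(X_i)$. We say that $g$ \emph{has an average at the cusp} $I^\sigma$ if its $\mu$-mean over $\{x\in I^\sigma:|x-\xi_\sigma|>\eps\}$ converges as $\eps\to0$. For $d=1$ this is the same as being global, and it is the definition used in \cite{BL}.

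\begin{main}\label{D}
Let $f$ be an intermittent map that is conservative and exact for Lebesgue measure. Then $f$ has an infinite invariant measure $\mu$ equivalent to Lebesgue measure with $\mu(Y)=1$, and $\Delta(n,h)\le C\sqrt{h/n}$ for $1\le h\le n$. Moreover:
\begin{itemize}
\item[(a)] If $d=1$, then $f$ is global-local mixing.
\item[(b)] For any $d$, the map $f$ is global-local mixing if and only if
\begin{equation}\label{crit}
\sum_{i\ge1}q_{i+n}\sum_{\sigma=1}^d|r^\sigma_{i+n}-r^\sigma_i|=o(w_n).
\end{equation}
This holds if \textup{(P)} holds and each $r_i^\sigma$ converges, possibly to zero.
\item[(c)] For any $d$, if $g\in L^\infty$ has an average at each cusp, then $g$ mixes to $\bar g$ if and only if it is global with average $\bar g$.
\item[(d)] There is such a map with two full branches, $d=2$ and $q_n\asymp n^{-1/2}$ that is not global-local mixing.
\end{itemize}
\end{main}

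Part (a) assumes no expansion of $f$ at the fixed point. It covers infinitely flat maps such as $f(x)=x+x^2e^{1-1/x}\bmod1$, and maps whose tails are not regularly varying. Part (b) covers $|f(x)-x|\sim b_\sigma|x-\xi_\sigma|^{1+1/\alpha_\sigma}$ with unequal exponents $\alpha_\sigma\in(0,1]$. None of these maps satisfies (Y) with its natural cusp structure.

\paragraph{Method and credit.}
We never determine the asymptotics of $L^n1_Y$. Instead we compute Abel means of the correlations, in the manner of the asymptotic renewal equation \cite[Section 3.8]{Aar}, and use (S) as a Tauberian condition. Since $\Delta(n,h)$ is monotone in $n$, it suffices to prove (S) on average, and this can be done with Parseval's identity. Aaronson \cite{RWM} used Parseval's identity in a related way to prove smoothness of scalar renewal sequences. The operator renewal formalism is from \cite{Sarig,MT}, and the eigenvalue expansion follows \cite{AD,MT}. The separation into piecewise constant and piecewise mean zero observables is from \cite{CM}.

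Throughout, $c$ and $C$ denote positive constants that may change from line to line. Integrals without a stated measure are with respect to $\mu$.

\section{Preliminaries}

For real $t>0$ put
\[
q(t)=\mu(Y\cap\{\tau>t\}),\quad \nu(t)=\int_{Y\cap\{\tau\le t\}}\tau,\quad w(t)=\int_Y\min(\tau,t)=\nu(t)+tq(t),\quad a(t)=\frac t{w(t)}.
\]
Then $w(n)=w_n$, and both $w$ and $a$ are nondecreasing and unbounded. In particular $w(Kt)\le Kw(t)$ for $K\ge1$. Let $\hat p(z)=\sum p_nz^n$ and $Q(s)=\sum q_js^j=(1-\hat p(s))/(1-s)$. Since $1-e^{-x}\asymp\min(x,1)$,
\begin{equation}\label{Q}
1-\hat p(e^{-1/N})\asymp1/a(N),\qquad Q(e^{-1/N})\asymp w(N)\qquad(N\ge1).
\end{equation}

\begin{lemma}\label{potter}
Condition \textup{(P)} holds if and only if there are $C,\beta>0$ such that $a(t)/a(t')\le C(t/t')^\beta$ for $\frac14\le t\le t'$. In particular, \textup{(P)} depends only on the order of magnitude of $q_n$.
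\end{lemma}

\begin{proof}
Condition (P) is equivalent to $\limsup_{t\to\infty}tq(t)/w(t)<1$. Since $(\log a)'(t)=t^{-1}(1-tq(t)/w(t))$ almost everywhere, it implies the stated bound. Conversely, the bound gives $K>1$ with $a(t)\ge2a(t/K)$ for large $t$. Then
\[
2q(t)\le2/a(t)\le1/a(t/K)\le q(t)+K\nu(t)/t .
\]
Hence $tq(t)\le K\nu(t)$, which gives (P).
\end{proof}

The standard formula $\mu(B)=\sum_j\mu(Y\cap\{\tau>j\}\cap f^{-j}B)$ says that $\sum_jH_j=1$. For $i,j\ge1$ we have $\int_{X_i}H_j=p_{i+j}$, and $H_j=0$ on $Y$. Therefore $0\le A_n\le1$ and
\begin{equation}\label{An}
\int A_n=w_{n+1},\qquad\int_{X_i}A_n=q_i-q_{i+n}\quad(i\ge1),\qquad\sum_{i>k}(q_i-q_{i+n})\le nq_{k+1}.
\end{equation}

Put $u_m=1_YL^m1_Y$ and $E_jv=L^j(1_{Y\cap\{\tau>j\}}v)$. All sequences are extended by zero to negative indices. Decomposing at the last visit to $Y$ gives
\begin{equation}\label{last}
L^n1_Y=\sum_{j\ge0}E_ju_{n-j}.
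\end{equation}
For a sequence $V=(V_m)$ in $L^\infty(Y)$ and integers $1\le h\le N$, define
\[
\Osc_{N,h}(V)=\Big\|\sum_{0\le m<2N}|V_m-V_{m-h}|\Big\|_\infty .
\]

\begin{lemma}\label{average}
We have
\[
\sum_{0\le n<N}\Big\|\sum_jE_j(V_{n+h-j}-V_{n-j})\Big\|_1\le2w_N\Osc_{N,h}(V).
\]
In particular $\Delta(N,h)\le2\Osc_{N,h}(u)/a(N)$.
\end{lemma}

\begin{proof}
Only $j<2N$ contribute, and $\|E_jv\|_1\le\int_{Y\cap\{\tau>j\}}|v|$. Summing first over $n$ bounds the left side by $\sum_{j<2N}q_j\Osc_{N,h}(V)$. The second claim follows from \eqref{last}, since $\Delta(n,h)$ is nonincreasing in $n$.
\end{proof}

\section{Proof of Theorem \ref{A} and comparison with \cite{CM}}

\begin{proof}[Proof of Theorem \ref{A}(a)]
We may assume $\bar g=0$ and $|g|\le1$. By Lin's theorem \cite{Lin}, exactness implies $\|L^nv\|_1\to0$ whenever $\int v=0$. So $g$ mixes to $0$ if and only if $c_n=\int gL^n1_Y\to0$.

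Let $g_j=\int gH_j$, so that $|g_j|\le q_j$, and let $\Gamma(s)=\sum g_js^j$. By \eqref{last} and (U),
\[
\sum_ns^nc_n=U(s)\big(\Gamma(s)+o(Q(s))\big).
\]
The same computation with $g=1$ gives $(1-s)U(s)Q(s)\to1$. Hence
\begin{equation}\label{abel}
(1-s)\sum_ns^nc_n=\Gamma(s)/Q(s)+o(1).
\end{equation}

Suppose that $\int gA_n=\sum_{j\le n}g_j=o(w_n)$. Summation by parts gives $\Gamma(s)=o(Q(s))$, so the Abel means of $c_n$ tend to $0$. As $c_n$ is bounded, so do its Ces\`aro means, by the Hardy--Littlewood theorem. Fix $\delta>0$ and let $h=\lceil\delta n\rceil$. Then $h^{-1}\sum_{k=1}^hc_{n+k}\to0$, and this average differs from $c_n$ by at most $\max_{k\le h}\Delta(n,k)$. Letting $\delta\to0$ and using (S) gives $c_n\to0$.

Conversely, suppose that $c_n\to0$. Then $\Gamma(s)=o(Q(s))$ by \eqref{abel}. We use Karamata's method. By \eqref{Q},
\[
\sum_jg_j\varphi(e^{-j/n})=o(w_n)
\]
for $\varphi(x)=x\chi(x)$ with $\chi$ a polynomial. Since $\sum|g_j|e^{-j/n}\le Cw_n$, this extends to all $\chi\in C[0,1]$. Choose $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $[e^{-1},1]$ and to $0$ on $[0,e^{-1-\eps}]$. The sum then differs from $\sum_{j\le n}g_j$ by at most $\eps nq_n\le\eps w_n$. Hence $\int gA_n=o(w_n)$. Note that this direction does not use (S).
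\end{proof}

The next lemma concerns only the sequence $(q_i)$. It applies to any nonincreasing, nonsummable sequence with $q_0=1$ that tends to zero, with $p_i=q_{i-1}-q_i$.

\begin{lemma}\label{seq}
Assume \textup{(P)} or \textup{(M)}. If $|b_i|\le1$ and $\sum_{i=1}^nb_iq_i=o(w_n)$, then
\[
\sum_{i\ge1}b_i(q_i-q_{i+n})=o(w_n).
\]
\end{lemma}

\begin{proof}
Let $\Sigma_k=\max_{l\le k}|\sum_{i=1}^lb_iq_i|$ and $\eps_n=\sup_{k\ge n}\Sigma_k/w_k$. Then $\eps_n\to0$ and $\Sigma_k\le\eps_n\max(k,n)w_n/n$ for all $k$.

Fix $\delta\in(0,1)$ and let $N=N(n)$ be the largest integer with $q_N\ge\delta w_n/n$. By \eqref{An}, the terms with $i>N$ contribute at most $\delta w_n$. It suffices to show that the other terms contribute $o(w_n)$.

For $k\le N$, summation by parts against the nondecreasing sequence $1/q_i$ gives
\begin{equation}\label{bsum}
\Big|\sum_{i=1}^kb_i\Big|\le2\Sigma_k/q_k\le2\eps_n\delta^{-1}\max(k,n).
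\end{equation}
A second summation by parts, against the nonincreasing sequence $q_{i+n}\le w_n/n$, gives
\begin{equation}\label{bsum2}
\Big|\sum_{i=1}^kb_i(q_i-q_{i+n})\Big|\le3\eps_n\delta^{-1}\max(k,n)\,w_n/n\qquad(k\le N).
\end{equation}
If $N\le n$, take $k=N$. Now suppose $N>n$. Under (P), the inequalities $a(N)\le1/q_N\le a(n)/\delta$ and Lemma \ref{potter} give $N\le C_\delta n$, and again we take $k=N$.

Under (M), apply \eqref{bsum2} with $k=n$. It remains to treat $n<i\le N$. The sequence $e_i=\tilde p_{i+1}+\dots+\tilde p_{i+n}$ is nonincreasing, and $e_i=(1+o(1))(q_i-q_{i+n})$ uniformly in $i>n$. So for large $n$, both $ne_{n+1}$ and $\sum_{i>n}e_i$ are at most $2nq_n\le2w_n$. Replacing $q_i-q_{i+n}$ by $e_i$ therefore costs $o(w_n)$. By \eqref{bsum} and summation by parts,
\[
\Big|\sum_{n<i\le N}b_ie_i\Big|\le4\eps_n\delta^{-1}\Big(ne_{n+1}+\sum_{n<i\le N}e_i\Big)\le16\eps_n\delta^{-1}w_n .\qedhere
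\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Assume (I). Let $g$ be global with average $0$ and $|g|\le1$, and let $b_i$ be its mean on $X_i$. By (I), \eqref{An} and Lemma \ref{seq},
\[
\int gA_n=\int g\,\Pi A_n+o(w_n)=b_0+\sum_{i\ge1}b_i(q_i-q_{i+n})+o(w_n)=o(w_n).
\]
So $g$ mixes to $0$ by part (a).

Now suppose (I) fails. Put $\Phi_n=A_n-\Pi A_n$, so that $|\Phi_n|\le1$. For some $\eta>0$ we have $\|\Phi_n\|_1\ge\eta w_n$ infinitely often. Start with $i_1=0$. Given $i_k$, choose such an $n_k>k$ with $\mu(W_{i_k})\le\eta w_{n_k}/8$. Then choose $i_{k+1}>i_k$ with $\int_{X\setminus W_{i_{k+1}}}|\Phi_{n_k}|\le\eta w_{n_k}/8$.

Define $\tilde g=\operatorname{sign}\Phi_{n_k}$ on $W_{i_{k+1}}\setminus W_{i_k}$ and $\tilde g=0$ on $Y$. The function $g=\tilde g-\Pi\tilde g$ has mean zero on every $X_i$, so it is global with average $0$. But
\[
\int gA_{n_k}=\int\tilde g\,\Phi_{n_k}\ge\eta w_{n_k}/2 .
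\]
By part (a), $g$ does not mix to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(c)]
We have $nq_n\le2(w(n)-w(n/2))=o(w_n)$, so (P) holds. The functions $A_n$ and $1_{W_n}$ have the same integral, and $0\le A_n\le1$. So by \eqref{An},
\[
\|A_n-1_{W_n}\|_1=2\int_{X\setminus W_n}A_n\le2nq_n=o(w_n).
\]
Since $\Pi1_{W_n}=1_{W_n}$, condition (I) follows, and part (b) applies.
\end{proof}

Given a cusp structure, put $q_i^\sigma=\mu(X_i^\sigma)$ and $r_i^\sigma=q_i^\sigma/q_i$. Let $\Pi'$ be conditional expectation with respect to the sets $X_i$ for $i<n_0$ and $X_i^\sigma$ for $i\ge n_0$. Since $\int_{X_i^\sigma}H_j=\mu(Y^\sigma_{i+j})$ for $j\ge1$,
\begin{equation}\label{cusp}
q_i^\sigma=\sum_{k>i}\mu(Y_k^\sigma),\qquad\int_{X_i^\sigma}A_n=q_i^\sigma-q^\sigma_{i+n}.
\end{equation}

\begin{lemma}\label{balance}
We have $\|\Pi'A_n-\Pi A_n\|_1=\sum_{i\ge n_0}q_{i+n}\sum_\sigma|r^\sigma_{i+n}-r^\sigma_i|$. This is $o(w_n)$ if \textup{(P)} holds and each $r_i^\sigma$ converges.
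\end{lemma}

\begin{proof}
By \eqref{An} and \eqref{cusp}, the contribution of $X_i^\sigma$ is
\[
|(q_i^\sigma-q^\sigma_{i+n})-r_i^\sigma(q_i-q_{i+n})|=q_{i+n}|r_{i+n}^\sigma-r_i^\sigma| .
\]
Fix an integer $K\ge1$. The left-hand expression shows that the terms with $i>Kn$ contribute at most
\[
2nq_{Kn}\le2w_na(n)/a(Kn)\le CK^{-\beta}w_n .
\]
The right-hand expression shows that the other terms contribute $q_n\cdot o(n)=o(w_n)$. Let $K\to\infty$.
\end{proof}

\begin{lemma}\label{compare}
Condition \textup{(Y)} implies \textup{(P)}. Conditions \textup{(P)} and \textup{(K)} imply \textup{(U)} and \textup{(S)}. Conditions \textup{(Y)} and \textup{(J)} imply \textup{(I)}.
\end{lemma}

\begin{proof}
Under (Y), $nq_n/w_n\to1-\alpha<1$.

Assume (P) and (K), so that $u_m=(K+o(1))/w_{m+1}$ uniformly on $Y$ for some $K\ge0$. By Lemma \ref{potter},
\[
\sum_{m<n}1/w_{m+1}=\sum_{m=1}^na(m)/m\le Ca(n).
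\]
The function $U_0(s)=\sum s^m/w_{m+1}$ tends to infinity as $s\uparrow1$ and satisfies $U_0(e^{-1/n})\le Ca(n)$. Also $\sum s^mu_m=(K+o(1))U_0(s)$ uniformly on $Y$. Integrating \eqref{last} gives $(1-s)^{-1}=(K+o(1))U_0(s)Q(s)$, so $K>0$ by \eqref{Q}. This proves (U). Since $1/w_m$ is monotone, $\Osc_{N,h}(u)\le Ca(h)+o(a(N))$. Lemmas \ref{potter} and \ref{average} give (S).

Assume (Y) and (J), and consider $\|H_j-\Pi'H_j\|_1$. The sets $X_i$ with $i\le\eps j$ or $i\ge j/\eps$ contribute at most
\[
2\big(q(j)-q((1+\eps)j)\big)+2q(j/\eps)\le(2\eps+2\eps^\alpha+o(1))q_j .
\]
By (J), the others contribute $q(\eps j)\cdot o(1)=o(q_j)$. So $\|H_j-\Pi'H_j\|_1=o(q_j)$, and hence $\|A_n-\Pi'A_n\|_1=o(w_n)$. By (Y) and \eqref{cusp}, each $r_i^\sigma$ converges. Lemma \ref{balance} now gives (I).
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{C}}

For $N\ge1$ and $|\theta|\le\pi$ we write
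\[
s=e^{-1/N},\qquad z=se^{i\theta},\qquad t=\min(N,1/|\theta|).
\]
Then $|1-z|\asymp1/t$ and $|1-z^n|\le2\min(1,n/t)$. Constants do not depend on $N$ or $\theta$. Under (H), let $T(z)=(I-R(z))^{-1}$. The renewal equation gives $T(z)1=\sum_mu_mz^m$.

\subsection{Two estimates}

\begin{lemma}\label{resolvent}
Assume \textup{(H)}, and either \textup{(P)} or \textup{(M)}. Then $\|T(z)\|\le Ca(t)$, and \textup{(U)} holds.
\end{lemma}

\begin{proof}
For bounded $t$, the point $z$ stays in a compact subset of $\{|z|\le1\}\setminus\{1\}$, on which $T$ is bounded. So assume that $t$ is large. We first show that
\begin{equation}\label{lower}
D:=|1-\hat p(z)|\ge c/a(t).
\end{equation}
If $t=N$, this follows from $D\ge1-\hat p(s)$ and \eqref{Q}. Otherwise we may assume $\theta=1/t$ and $t<N$. For $n\le t$ we have $\Im z^n\ge cn/t$. For all $n$ we have $|\Im z^n|^2\le2\Re(1-z^n)$. By the Cauchy--Schwarz inequality,
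\begin{equation}\label{imag}
c\,\nu(t)/t\le D+\sum_{n>t}p_n|\Im z^n|\le D+\sqrt{2q(t)D}.
\end{equation}
Recall that $1/a(t)=\nu(t)/t+q(t)$. Under (P) we have $q(t)\le C\nu(t)/t$, so \eqref{imag} gives \eqref{lower}.

Under (M), by \eqref{imag} it suffices to prove $D\ge cq(t)$. Choose $n_1$ with $\tilde p_n/2\le p_n\le2\tilde p_n$ for $n\ge n_1$. Since $|\sin x|\le x\sin1$ for $x\ge1$, for large $t$ and $k\ge t$ we have
\[
\sum_{n=1}^k\cos n\theta=\frac{\sin((k+\frac12)\theta)}{2\sin(\theta/2)}-\frac12\le0.9k,
\qquad\text{so}\qquad\sum_{n=n_1}^k(1-\cos n\theta)\ge\frac k{20}.
\]
Also $\Re(1-z^n)\ge\frac12(1-\cos n\theta)$. Writing $\tilde p_n=\sum_{k\ge n}(\tilde p_k-\tilde p_{k+1})$, we obtain
\[
D\ge\frac14\sum_{n\ge n_1}\tilde p_n(1-\cos n\theta)\ge\frac1{80}\sum_{k>t}k(\tilde p_k-\tilde p_{k+1})\ge\frac1{80}\sum_{n>t}\tilde p_n\ge cq(t).
\]
This proves \eqref{lower}.

By (H), $\|R(z)-R(1)\|\le2t^{-1}\sum_n\|R_n\|\min(n,t)\le C/a(t)$. Perturbation theory gives a simple eigenvalue $\lambda(z)$ of $R(z)$ near $1$, with spectral projection $P(z)$, such that
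\[
T(z)=(1-\lambda(z))^{-1}P(z)+O(1),\qquad\|P(z)-P(1)\|\le C/a(t),\qquad P(1)v=\int_Yv .
\]
The eigenvector $v_z$ with $\int_Yv_z=1$ satisfies $\|v_z-1\|_\infty\le C/a(t)$. Hence
\[
\lambda(z)=\int_Yz^\tau v_z=\hat p(z)+\int_Y(z^\tau-1)(v_z-1)=\hat p(z)+O(a(t)^{-2}).
\]
With \eqref{lower}, this gives $\|T(z)\|\le Ca(t)$. It also gives $(1-\hat p(s))T(s)1\to1$ in $\cB$ as $s\uparrow1$, which implies (U).
\end{proof}

\begin{lemma}\label{parseval}
Let $V(z)=\sum V_mz^m$ be an $L^\infty(Y)$-valued analytic function on the unit disc. If $\|V(z)\|_\infty\le bt$ on the circle $|z|=e^{-1/N}$, then $\Osc_{N,h}(V)\le Cb\sqrt{hN}$ for $1\le h\le N$.
\end{lemma}

\begin{proof}
The series converges absolutely in $L^\infty$ on the circle. So for almost every $y$, the function $V(z)(y)$ is continuous in $z$ and bounded by $bt$ on the whole circle. Parseval's identity gives
\[
\sum_ms^{2m}|V_m(y)-V_{m-h}(y)|^2=\frac1{2\pi}\int_{-\pi}^\pi|1-z^h|^2|V(z)(y)|^2\,d\theta\le Cb^2\int_{-\pi}^\pi\min(h,|\theta|^{-1})^2\,d\theta\le Cb^2h .
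\]
Now use $s^{2m}\ge e^{-4}$ for $m<2N$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Condition (U) holds by Lemma \ref{resolvent}. To estimate $\Delta$, we split $(u_m)$ into a part of small total mass and a part to which Lemma \ref{parseval} applies.

Fix an integer $k\ge1$ with $\beta(k+1)\ge1$, where $\beta$ is as in Lemma \ref{potter}. Let $\delta\in(0,1]$ and $\kappa=1/(\delta a(N))$. On $L^\infty(Y)$ define
\[
G(z)=\kappa\big((1+\kappa)I-R(z)\big)^{-1}=\sum_{l\ge0}\kappa(1+\kappa)^{-l-1}R(z)^l .
\]
The Taylor coefficients of $G$ are positive operators, and $G(1)1=1$. So $G(z)$ is a contraction of $L^\infty(Y)$. It commutes with $T(z)$ and satisfies $T(I-G)=\kappa^{-1}G$. Therefore
\[
T(z)1=V(z)+V^*(z),\qquad V=G^kT1,\qquad V^*=\kappa^{-1}(G+\dots+G^k)1 .
\]
The coefficients of $V^*$ are nonnegative and sum pointwise to $k/\kappa$. Hence $\Osc_{N,h}(V^*)\le2k\delta a(N)$.

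If $\kappa\|T(z)\|\le\frac12$, then $G=\kappa T(I+\kappa T)^{-1}$ has norm at most $2\kappa\|T(z)\|$ on $\cB$. Otherwise we use $\|V(z)\|_\infty\le\|T(z)1\|_\infty$. In both cases, by Lemmas \ref{resolvent} and \ref{potter},
\[
\|V(z)\|_\infty\le C\kappa^k\|T(z)\|^{k+1}\le C\delta^{-k}a(N)\Big(\frac{a(t)}{a(N)}\Big)^{k+1}\le C\delta^{-k}a(N)\frac tN .
\]
Lemmas \ref{average} and \ref{parseval} give
\[
\Delta(N,h)\le C\big(\delta+\delta^{-k}\sqrt{h/N}\big).
\]
Taking $\delta=(h/N)^{1/(2k+2)}$ proves the estimate with $\gamma=1/(2k+2)$. The last assertion follows from Theorem \ref{A}(b).\qed

\subsection{Proof of Theorem \ref{C}}\label{secC}

The renewal shift of $(p_k)$ is the one-sided Markov shift on the states $0,1,2,\dots$ with transitions $i\to i-1$ for $i\ge1$, and $0\to k-1$ with probability $p_k$. Its stationary measure gives state $i$ the mass $q_i$. It is conservative, and it is exact when $\gcd\{k:p_k>0\}=1$ \cite[Section 4.5]{Aar}.

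We take $Y=\{x_0=0\}$, so that $X_i=\{x_0=i\}$. The operator $L$ preserves the functions of $x_0$. So $H_j=(1_{X\setminus Y}L)^j1_Y$ is such a function, $A_n=\Pi A_n$, and $R_n1=p_n$. Thus (I) holds, and (H) holds with $\cB=\mathbb C$. If $(q_n^0)$ satisfies (P), then Lemma \ref{potter} and Theorem \ref{B} give global-local mixing.

Suppose that $(q_n^0)$ violates (P). Define $q_0=1$ and $q_i=2^{\lfloor\log_2q_i^0\rfloor-1}$ for $i\ge1$. Then $q_i\asymp q_i^0$, and $p_1\ge\frac12$, so the shift is aperiodic. Every nonzero $p_k$ satisfies $p_k\ge q_{k-1}/2$.

Since (P) fails for $(q_i)$ too, there are $t_l\to\infty$ with $\nu(t_l)=o(t_lq(t_l))$. Let $k_l$ be the least integer greater than $t_l$ with $p_{k_l}>0$, and let $n_l=\lceil\nu(t_l)/q(t_l)\rceil$. Then $n_l\to\infty$, $n_l=o(k_l)$, and
\[
w(n_l)\le\nu(t_l)+n_lq(t_l)\le2n_lq(t_l)\le4n_lp_{k_l}.
\]
Let $B_l=\bigcup_{k_l-n_l\le i<k_l}X_i$. Then $\mu(B_l)\le n_lq_{k_l-n_l}=o(w(k_l-n_l))$. After passing to a subsequence, $k_l-n_l$ is increasing and $\mu(B_1\cup\dots\cup B_l)=o(w(k_l-n_l))$. So the indicator $g$ of $\bigcup_lB_l$ is global with average $0$. On the other hand, by \eqref{An},
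\[
\int gA_{n_l}\ge n_lp_{k_l}\ge w(n_l)/4 .
\]
Condition (U) holds because each $u_m$ is constant on $Y$. The ``only if'' part of Theorem \ref{A}(a), which does not use (S), shows that $g$ does not mix to $0$.\qed

\section{Proof of Theorem \ref{D}}

Here (P) may fail. We use instead the fact that the lengths of the intervals $X_i^\sigma$ decrease.

For a function $\varphi$ on an interval $J$, write $\|\varphi\|_J=\sup_J|\varphi|+\var_J\varphi$, using a representative that minimises this quantity. This norm is submultiplicative.

\subsection{The induced system}

In $Z_\sigma$, use the distance from $\xi_\sigma$ as coordinate, so that $Z_\sigma=(0,x_0)$. We omit $\sigma$ when it is fixed. Let $\phi$ be the inverse of $f|_{Z_\sigma}$. Then $\phi(0^+)=0$, $\phi'(0^+)=1$, $0<\phi'<1$ and $|(\log\phi')'|\le M_0$. The points $x_n=\phi^n(x_0)$ decrease to $0$. Mod $0$ we have $I^\sigma=(0,x_1)$ and $X_n^\sigma=(x_{n+1},x_n)$ for $n\ge1$.

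Put $J=J^\sigma=(x_1,x_0)\subset Y$ and $\ell_n^\sigma=x_n-x_{n+1}$. The sequence $\ell_n^\sigma$ is decreasing. By the chain rule,
\begin{equation}\label{dist}
|\log(\phi^n)'(x)-\log(\phi^n)'(y)|\le M_0x_i\qquad(x,y\in(x_{i+1},x_i),\ i,n\ge0).
\end{equation}
Taking $i=0$ shows that $(\phi^n)'\asymp\ell_n^\sigma$ on $J$. Consequently
\begin{equation}\label{dist2}
\sup_J|(\log(\phi^n)')'|\le M_0\sum_{k<n}\sup_J(\phi^k)'\le C,\qquad\|(\phi^n)'\|_J\le C\ell_n^\sigma .
\end{equation}

The set $Y$ is a finite union of intervals, and the first return map $F=f^\tau:Y\to Y$ satisfies $|F'|\ge1/\vartheta$ for some $\vartheta<1$. By \eqref{dist2}, $|F''|/(F')^2$ is bounded. The branch images of $F$ are of two kinds: the intersection of a branch image of $f|_Y$ with a component of $Y$, and the image under $f^i$ of its intersection with some $X_i^\sigma$. A set of the second kind equals $J^\sigma$ unless $X_i^\sigma$ contains an endpoint of a branch image of $f|_Y$. So $F$ has finitely many images.

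A map with these three properties is called AFU. We use the following theorem of Zweim\"uller (\cite{Z98}; see also \cite[Theorem A]{Z00}): \emph{a conservative ergodic AFU map has an invariant probability density that is of bounded variation and bounded away from zero.} Let $\rho$ be this density for $F$. Then
\[
\mu=\sum_{j\ge0}f^j_*\big(\rho\,dx|_{Y\cap\{\tau>j\}}\big)
\]
is $f$-invariant and absolutely continuous, with $\mu(Y)=1$. It is equivalent to Lebesgue measure because $f$ is conservative and ergodic. We write $\rho$ also for its density on $X$.

Let $\cB$ be the space of functions of bounded variation on $Y$, with norm $\|v\|=\|1_Y\rho v\|_{\mathbb R}$. Write $R=R(1)$, and let $\cC_k$ be the partition of $Y$ into $k$-cylinders of $F$. We recall the proof of the Lasota--Yorke inequality in the form
\begin{equation}\label{LY}
\sum_{B\in\cC_k}\|R^k(1_Bv)\|\le4\vartheta^k\|v\|+C_k\|v\|_1 .
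\end{equation}
An interval contains all but at most two of the $1$-cylinders that it meets. So, by induction, $F^k$ has finitely many images. The inverse branch $\chi:F^kB\to B$ satisfies $|\chi'|\le\vartheta^k$ and $|\chi''|\le C|\chi'|$. Hence $\varphi=\rho R^k(1_Bv)=1_{F^kB}\,((\rho v)\circ\chi)\,|\chi'|$ satisfies
\[
\var_{F^kB}\varphi\le\vartheta^k\var_B(\rho v)+C\int_B|v|,\qquad\|\varphi\|_{\mathbb R}\le4\var_{F^kB}\varphi+\frac3{|F^kB|}\int_B|v| .
\]
Summing over $B$ gives \eqref{LY}.

Let $\Psi_\sigma v$ be the Lebesgue density on $I^\sigma$ of $f_*(1_Yv\,d\mu)$. The same computation for the branches of $f|_Y$ gives $\|\Psi_\sigma v\|_{I^\sigma}\le C\|v\|$. For $j,n\ge1$,
\begin{equation}\label{formula}
\rho E_jv=\sum_\sigma1_{I^\sigma}\,(\Psi_\sigma v)\circ\phi_\sigma^{j-1}\,(\phi_\sigma^{j-1})',\qquad
\rho R_{n+1}v=\sum_\sigma1_{J^\sigma}\,(\Psi_\sigma v)\circ\phi_\sigma^n\,(\phi_\sigma^n)' .
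\end{equation}

\begin{lemma}\label{HM}
The limit $c_\sigma=(\Psi_\sigma1)(0^+)$ is positive, $q_i^\sigma\sim c_\sigma x_i^\sigma$, and $\mu(I^\sigma)=\infty$. Conditions \textup{(M)} and \textup{(H)} hold.
\end{lemma}

\begin{proof}
We have $0<q_i^\sigma=\int_0^{x_i}\Psi_\sigma1\,dx$ for every $i\ge1$. So one of the finitely many branch images of $f|_Y$ contains an interval $(0,\eps)\subset I^\sigma$. The corresponding inverse branch has derivative bounded away from zero by (i), and $\rho$ is bounded away from zero on $Y$. Hence $c_\sigma>0$ and $q_i^\sigma\sim c_\sigma x_i$.

Since $|\phi''|\le M_0$, we have $x_{i+1}/x_i\ge1-M_0x_i/2$. As $x_i\to0$, this forces $\sum x_i=\infty$, so $\mu(I^\sigma)=\infty$. Next,
\[
p_{n+1}=\sum_\sigma\int_{X_n^\sigma}\Psi_\sigma1\,dx\sim\sum_\sigma c_\sigma\ell_n^\sigma,
\]
which gives (M). Put $\ell_n=\sum_\sigma\ell_n^\sigma$. Using also \eqref{dist2}, \eqref{LY} and \eqref{formula}, we get
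\begin{equation}\label{ell}
\|R_{n+1}\|\le C\ell_n,\qquad\sum_{n\ge k}\ell_n\le Cq_k,\qquad k^2\ell_k\le2\sum_{n\le k}n\ell_n\le Cw_k .
\end{equation}
This gives the first part of (H).

The unit ball of $\cB$ is relatively compact in $L^1(Y)$. By \eqref{LY} and Hennion's theorem \cite{Hen}, $R(z)$ has essential spectral radius less than $1$ for $|z|\le1$. It remains to study the eigenvalue $1$.

Suppose $R(z)v=R(z^\tau v)=v\ne0$. Since $R$ is the adjoint of the isometry $v\mapsto v\circ F$ of $L^2(Y)$,
\[
\|z^\tau v-v\circ F\|_2^2=\|z^\tau v\|_2^2-\|v\|_2^2\le0 .
\]
So $|z|=1$ and $v\circ F=z^\tau v$. The function $\tilde v=z^{-\tau}v\circ f^\tau$ on $X$ extends $v$ and satisfies $\tilde v\circ f=z\tilde v$. By exactness $\tilde v$ is constant, so $z=1$ and $v$ is constant. Finally, $R$ preserves integrals, so $(R-I)v=1$ has no solution and the eigenvalue is algebraically simple.
\end{proof}

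By Lemma \ref{resolvent}, (U) holds and $\|T(z)\|\le Ca(t)$.

\subsection{The estimate for $\Delta$}

\begin{lemma}\label{three}
For integers $N\ge1$ and $v\in\cB$:
\begin{itemize}
\item[(a)] $\|R'(z)\|\le Cw(t)$;
\item[(b)] $\sum_{m<2N}\|u_m\|\le Ca(N)$;
\item[(c)] $\sum_{0\le j<2N}\|(j+1)E_{j+1}v-jE_jv\|_1\le Cw_N\|v\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume $\|v\|\le1$. For a fixed cusp write $\psi=\Psi_\sigma v$.

(a) For $n\ge1$, let $\psi_n=\psi\circ\phi^n$ and $\zeta_n=(\phi^n)'$ on $J$. Then $\|\psi_n\|_J\le C$ and
\[
\sum_{n\ge1}\|\psi_{n+1}-\psi_n\|_J\le4\var_{I^\sigma}\psi\le C .
\]
Also $\zeta_n-\zeta_{n+1}=\zeta_n\cdot(1-\phi')\circ\phi^n$. On $X_n^\sigma$, the function $1-\phi'$ has Lebesgue mean $(\ell_n^\sigma-\ell^\sigma_{n+1})/\ell^\sigma_n$ and variation at most $M_0\ell_n^\sigma$. So by \eqref{dist2},
\[
\|\zeta_n-\zeta_{n+1}\|_J\le C\big(\ell_n^\sigma-\ell^\sigma_{n+1}+(\ell_n^\sigma)^2\big).
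\]
Write $\psi_{n+1}\zeta_{n+1}-\psi_n\zeta_n=(\psi_{n+1}-\psi_n)\zeta_{n+1}+\psi_n(\zeta_{n+1}-\zeta_n)$. Since $\ell_n^\sigma$ is decreasing and summable, \eqref{formula} gives
\begin{equation}\label{Rvar}
\sum_{n\ge k}\|R_{n+2}v-R_{n+1}v\|\le C\ell_k\qquad(k\ge1).
\end{equation}
Let $y_n=(n+1)R_{n+1}v$, so that $R'(z)v=\sum_{n\ge0}z^ny_n$, and let $k=\lceil t\rceil$. By \eqref{ell}, $y_n\to0$ and $\sum_{n<k}\|y_n\|\le Cw_k$. By \eqref{ell} and \eqref{Rvar},
\[
\sum_{n\ge k}\|y_{n+1}-y_n\|\le C\Big(k\ell_k+\sum_{n\ge k}\ell_n\Big)\le Cw_k/k .
\]
Summation by parts gives $\|\sum_{n\ge k}z^ny_n\|\le C|1-z|^{-1}w_k/k\le Cw_k$. Since $w_k\le Cw(t)$, part (a) follows.

(b) Let $\tau_k=\sum_{l<k}\tau\circ F^l$, which is constant on each $B\in\cC_k$, and let $\cC_0=\{Y\}$. Put
\[
\Lambda_k=\sum_{B\in\cC_k}s^{\tau_k(B)}\|R^k1_B\| .
\]
The function $u_m$ is the sum of $R^k1_B$ over all $k$ and all $B\in\cC_k$ with $\tau_k(B)=m$. So $\sum_ms^m\|u_m\|\le\sum_k\Lambda_k$.

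Choose $k_0$ with $4\vartheta^{k_0}\le\frac12$. By \eqref{LY}, $\Lambda_k\le C$ for $k<k_0$. Applying \eqref{LY} with $k_0$ to each $R^k1_B$ gives
\[
\Lambda_{k+k_0}\le\tfrac12\Lambda_k+C\int_Ys^{\tau_k}.
\]
Now $\sum_k\int_Ys^{\tau_k}=\int_YT(s)1\le Ca(N)$. Hence $\sum_k\Lambda_k\le Ca(N)$, which gives (b).

(c) For $j\ge1$, use \eqref{formula} and substitute $y=\phi^{j-1}x$:
\begin{align*}
\int_{I^\sigma}|E_{j+1}v-E_jv|&=\int_0^{x_j}|\psi(\phi y)\phi'(y)-\psi(y)|\,dy\\
&\le\sup|\psi|\int_0^{x_j}(1-\phi')\,dy+\sum_{n\ge j}\ell_n^\sigma\var_{(x_{n+2},x_n)}\psi\le C\ell_j^\sigma .
\end{align*}
So the $j$th term in (c) is at most $C(q_{j+1}+j\ell_j)$. Now use \eqref{ell}.
\end{proof}

Let $V_m=mu_m$, so that $V(z)=zT'(z)1$. Since $T'=TR'T$, Lemma \ref{three}(a) gives
\[
\|V(z)\|_\infty\le Ca(t)^2w(t)=Ca(t)t\le Ca(N)t .
\]
By Lemma \ref{parseval}, $\Osc_{N,h}(V)\le Ca(N)\sqrt{hN}$.

Put $D_j=jE_j$, with $D_j=0$ for $j\le0$. Multiplying \eqref{last} by $n=(n-j)+j$ and taking differences, we get
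\[
(n+h)L^{n+h}1_Y-nL^n1_Y=\sum_jE_j(V_{n+h-j}-V_{n-j})+\sum_m(D_{n+h-m}-D_{n-m})u_m .
\]
Take $L^1$ norms and sum over $0\le n<N$.
\begin{itemize}
\item The left side gives at least $\sum_{n<N}(n\Delta(n,h)-h)\ge\frac12N(N-1)\Delta(N,h)-hN$.
\item By Lemma \ref{average}, the first sum on the right gives at most $Cw_Na(N)\sqrt{hN}=CN\sqrt{hN}$.
\item In the second sum, for fixed $m<2N$, each increment $D_{j+1}-D_j$ with $j<2N$ occurs at most $h$ times. By Lemma \ref{three}(b),(c), this sum gives at most $Chw_Na(N)=ChN$.
\end{itemize}
Therefore $\Delta(N,h)\le C\sqrt{h/N}$. In particular (S) holds, and Theorem \ref{A} applies.

\subsection{Parts (a), (b) and (c)}

The sets $X_i^\sigma$ and $Y_k^\sigma=Y\cap f^{-1}X^\sigma_{k-1}$ form a cusp structure with $n_0=1$. Let $\psi=\Psi_\sigma1$. By \eqref{formula} and $\sum H_j=1$, on $I^\sigma$ we have
\[
A_n=\frac{\sum_{0\le l<n}(\psi\circ\phi^l)(\phi^l)'}{\sum_{l\ge0}(\psi\circ\phi^l)(\phi^l)'} .
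\]
Consider the ratio of the supremum to the infimum of a summand on $X_i^\sigma$. By \eqref{dist} and $\psi(0^+)>0$, it tends to $1$ as $i\to\infty$, uniformly in $l$. The same is therefore true of $A_n$, uniformly in $n\ge1$. So for every $\eps>0$ we have $\|A_n-\Pi'A_n\|_1\le\eps w_{n+1}+C_\eps$. That is,
\begin{equation}\label{fine}
\|A_n-\Pi'A_n\|_1=o(w_n).
\end{equation}
By Lemma \ref{balance}, (I) is thus equivalent to \eqref{crit}. Part (b) follows from Theorem \ref{A}(b), condition (M) and Lemma \ref{balance}. If $d=1$, then $r_i^1=1$ for all $i$, which gives (a).

For (c), let $\bar g_\sigma$ be the average of $g$ at $I^\sigma$, and let $b_i$ be the mean of $g-\bar g_\sigma$ on $X_i^\sigma$. Set $q_0^\sigma=1$. The sequence $(q_i^\sigma)$ is nonsummable, and it satisfies (M) because $q_i^\sigma-q_{i+1}^\sigma\sim c_\sigma\ell_i^\sigma$. Apply Lemma \ref{seq} to this sequence. With \eqref{cusp} and \eqref{fine}, it gives
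\[
\int_{I^\sigma}(g-\bar g_\sigma)A_n=\sum_{i\ge1}b_i(q_i^\sigma-q^\sigma_{i+n})+o(w_n)=o(w_n).
\]
Also $\int_{I^\sigma}A_n=\mu(I^\sigma\cap W_n)$ by \eqref{cusp}. Hence
\[
\int gA_n=\sum_\sigma\bar g_\sigma\,\mu(I^\sigma\cap W_n)+o(w_n)=\int_{W_n}g+o(w_n).
\]
Theorem \ref{A}(a) now gives (c).

\subsection{Part (d)}

Let
\[
\Theta_1(t)=t^{-1/2},\qquad\Theta_2(t)=t^{-1/2}(1+\eps\sin\log t).
\]
For small fixed $\eps>0$, both functions satisfy $-\Theta'\asymp t^{-3/2}$, $-(\log|\Theta'|)'\asymp t^{-1}$ and $(\log|\Theta'|)''\asymp t^{-2}$. Define $\phi_\sigma$ near $0$ by $\phi_\sigma(\Theta_\sigma(t))=\Theta_\sigma(t+1)$. Then $\phi_\sigma'(\Theta_\sigma(t))=\Theta_\sigma'(t+1)/\Theta_\sigma'(t)$ increases to $1$ as $t\to\infty$, and $\phi_\sigma''(\Theta_\sigma(t))=O(t^{-1/2})$. So $\phi_\sigma^{-1}$ is convex and $C^2$ near $0$, with derivative $1$ at $0$.

Extend its restriction to a small neighbourhood of $0$ to a convex $C^2$ bijection $f_\sigma:[0,\frac12]\to[0,1]$. Put $f(x)=f_1(x)$ for $x<\frac12$ and $f(x)=1-f_2(1-x)$ for $x>\frac12$. This is a full-branch AFN map, so it is conservative and exact \cite{Th}.

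By Lemma \ref{HM}, $q_i^\sigma\sim c_\sigma\Theta_\sigma(i)$. So $q_n\asymp n^{-1/2}$ and
\[
r_i^1=\frac{c_1}{c_1+c_2(1+\eps\sin\log i)}+o(1).
\]
Take $n=\lfloor e^{2\pi k}\rfloor$ with $k$ large. Since $\log3<\pi/2$, we have $\sin\log(i+n)-\sin\log i\ge c$ for $n\le i\le2n$. Hence $|r^1_{i+n}-r_i^1|\ge c$ for these $i$. The left side of \eqref{crit} is then at least $cnq_{3n}\ge cw_n$. By (b), $f$ is not global-local mixing. This completes the proof of Theorem \ref{D}.\qed

\end{document}
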